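\documentclass{amsbook}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ptl}{\partial}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}

\begin{document}

\frontmatter

\title{A L\'evy--Gromov inequality for uniformly convex bodies}
\author{Claude}
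\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We prove that, among the convex bodies in $\rr^n$ with principal curvatures at least $\la>0$, the ball of radius $1/\la$ has the smallest normalized isoperimetric profile. The comparison holds in every dimension and at every volume fraction, it requires no regularity of the boundary, and equality at a single volume fraction characterizes the ball. The same result is proved in the sphere and in hyperbolic space. It follows from a sharp lower bound for the area of free boundary hypersurfaces of bounded mean curvature. This bound is obtained by integrating an explicit weight along the normal geodesics of a conformal round metric. As a consequence we find the optimal Cheeger constant and the optimal relative isoperimetric constant for uniformly convex bodies.
\end{abstract}

\mainmatter

\chapter{Introduction}

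Let $C$ be a compact convex set with non-empty interior. The \emph{relative isoperimetric problem} asks for the cheapest way to separate a prescribed volume from the rest of $C$, when only the interface lying in the interior of $C$ is paid for. The cost of a set $E\subset C$ is its \emph{relative perimeter} $P_C(E)$, and the least cost at volume $v$ is the value $I_C(v)$ of the \emph{isoperimetric profile}. To compare bodies of different volumes one uses the \emph{normalized profile}
\[
h_C(t):=\frac{I_C(t|C|)}{|C|},\qquad 0<t<1.
\]

For closed manifolds, the L\'evy--Gromov inequality says that a positive lower bound on the Ricci curvature forces the normalized profile to lie above that of a round sphere. The curvature of a Euclidean convex body is concentrated on its boundary. The corresponding question is therefore whether a positive lower bound on the curvature of $\ptl C$ forces $h_C$ to lie above the normalized profile of a ball.

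In this work we show that it does. Let $\mm^n_c$, $n\ge 2$, be the simply connected space form of curvature $c$. Fix $\la>0$ with $\la^2+c>0$, and let $B\subset\mm^n_c$ be a closed geodesic ball whose boundary has principal curvatures $\la$. A set $C\subset\mm^n_c$ with non-empty interior is a \emph{$\la$-convex body} if it is an intersection of balls congruent to $B$. By Blaschke's rolling theorem \cite{schneider}, \cite{drach}, a smooth convex body has this property exactly when its principal curvatures are at least $\la$. Our main result, Theorem~\ref{thm:main}, states that every $\la$-convex body satisfies
\begin{equation}\label{eq:intro}
h_C(t)\ge h_B(t)\qquad\text{for all }t\in(0,1),
\end{equation}
and that the inequality is strict for every $t$ unless $C$ is congruent to $B$.

\section{Historical background}

A good deal is known about the profile of an arbitrary Euclidean convex body. Sternberg and Zumbrun \cite{sz} proved that $I_C$ is concave when $\ptl C$ is smooth. Kuwert \cite{kuwert} obtained the concavity of $I_C^{n/(n-1)}$, and E.~Milman \cite{milman09} removed the regularity assumption. Leonardi, Ritor\'e and Vernadakis \cite{lrv} extended the theory to unbounded bodies. They also proved sharp comparisons, with rigidity: the profile lies below that of a half-space and above that of the asymptotic cone, when the latter is non-degenerate. The models in these results are cones, whose profile was determined by Lions and Pacella \cite{lp}. The present work started from the search for a comparison of the same kind in which the model is curved.

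The isoperimetric regions in a ball are bounded by spherical caps meeting the boundary orthogonally. This was shown by Bokowski and Sperner \cite{bs} and by Almgren \cite{almgren}, using symmetrization. The convex body isoperimetric conjecture asserts that the ball \emph{maximizes} the profile among convex bodies of given volume; see Esposito, Ferone, Kawohl, Nitsch and Trombetti \cite{efknt} and Wang and Wang \cite{ww}. Inequality \eqref{eq:intro} goes in the opposite direction. It shows that the ball is a \emph{minimizer} when the curvature is constrained instead of the volume. The reverse problem for the total surface area of $\la$-convex bodies has been solved by Drach and Tatarko \cite{dt}.

The L\'evy--Gromov inequality \cite[App.~C]{gromov} was extended to manifolds with convex boundary by Bayle and Rosales \cite{br} and by Morgan \cite{morgan08}. E.~Milman \cite{milman15} found the optimal lower bound in terms of Ricci curvature, dimension and diameter. These theorems use only the sign of the curvature of the boundary. For uniformly convex bodies, a concentration inequality was proved by Gromov and V.~Milman \cite{gm}, and isoperimetric inequalities by E.~Milman and Sodin \cite{ms}. The recent proof of the Kannan--Lov\'asz--Simonovits conjecture \cite{bkl} determines the Cheeger constant of every convex body up to a universal factor. None of these estimates gives the exact profile of the ball.

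The works closest to ours are very recent. Xia and Zheng \cite{xz} established an isoperimetric comparison for surfaces with non-negative curvature and uniformly convex boundary. Three-manifolds with non-negative Ricci curvature are treated in \cite{three}. These papers allow variable curvature in the interior, and we claim no novelty for Euclidean bodies of dimension two or three. We know of no sharp comparison with the ball in dimension $n\ge4$.

Our proof goes through an area estimate for free boundary hypersurfaces. In the Euclidean ball, the sharp bound for minimal submanifolds is due to Fraser and Schoen \cite{fs} in dimension two and to Brendle \cite{brendle12} in general. Freidin and McGrath \cite{fm1}, \cite{fm2} obtained extensions to balls in other space forms. Theorem~\ref{thm:area} below is restricted to codimension one, but it allows non-zero mean curvature and any smooth $\la$-convex container.

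Two of our tools are classical: the Jacobian estimate of Heintze and Karcher \cite{hk}, and Gromov's observation that nearest points on an isoperimetric hypersurface are regular, adapted to the boundary case in \cite{morgan08}. The idea of following the normal geodesics of a conformal metric appears in Brendle's work on warped products \cite{brendle13}. The new ingredients are the weight \eqref{eq:chi} and the formula in Lemma~\ref{lem:needle}.

\section{Outline of contents}

In Chapter~\ref{ch:prelim} we realize $B$ conformally as a hemisphere of the unit sphere. In this picture the orthogonal caps of $B$ form a family of concentric spheres. We show in Lemma~\ref{lem:position} that a $\la$-convex body can be placed so that it is a convex subset of the hemisphere containing the pole.

Chapter~\ref{ch:weight} contains the main idea. Gromov's argument cannot be run in the round metric as it stands, because the volume and area of $\mm^n_c$ become weighted measures there. Moreover, the round mean curvature of an isoperimetric hypersurface is not constant: it depends on the position and on the normal direction. We introduce a positive weight $\psi_\ka$ that removes both dependences. Along every normal great circle of a hypersurface of mean curvature at most $\ka$, the integral of $\psi_\ka$ is bounded by the area element at the foot point, with equality for the caps (Lemma~\ref{lem:needle}). This bounds the area from below by $\int_C\psi_\ka$ (Proposition~\ref{prop:area}). The weight decreases with the distance to the pole, so its mean value on $C$ is at least its mean value on $B$ (Lemma~\ref{lem:mean}).

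In Chapter~\ref{ch:main} we apply this estimate to the minimizers of a penalized perimeter and prove \eqref{eq:intro}. Symmetrization is not used, and the solution of the isoperimetric problem in the ball is recovered as a special case. Chapter~\ref{ch:appl} contains the sharp Cheeger and relative isoperimetric inequalities, the area bound for free boundary hypersurfaces, and examples showing the role of the hypotheses.

Two questions are left open. The first is whether \eqref{eq:intro} holds, for $n\ge4$, in manifolds of non-negative sectional or Ricci curvature with uniformly convex boundary. Our proof needs the ambient curvature to be constant. The second is whether the profile of the \emph{exterior} of a $\la$-convex body in $\rr^n$ lies above that of the exterior of $B$. This would refine the inequality of Choe, Ghomi and Ritor\'e \cite{cgr}.

\chapter{Convex bodies in the hemisphere and finite perimeter sets}
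\label{ch:prelim}

\section{A conformal model}

Both sides of \eqref{eq:intro} change by the same factor when the metric is scaled. Hence we may assume that
\[
\la^2+c=1.
\]
Let $g_0$ be the round metric on $\esf^n\subset\rr^{n+1}$. Let $z$ be the last coordinate and $o$ the pole where $z=1$. On the set where $q:=1+\la z$ is positive we consider the metric
\[
g:=q^{-2}g_0.
\]
Since $\nabla^2z=-z\,g_0$ and $|\nabla z|^2=1-z^2$, its sectional curvature is
\[
q^2-2\la zq-\la^2(1-z^2)=1-\la^2=c.
\]
The metric $g$ is complete and $\{q>0\}$ is simply connected, so this is a model of $\mm^n_c$. When $\la=1$ it is the stereographic model of $\rr^n$.

Volumes $|E|$, areas and perimeters will always refer to $g$. The volume and area elements of $g_0$ will be written $dV_0$ and $dA_0$, so that $dV=q^{-n}dV_0$ and $dA=q^{1-n}dA_0$.

By the \emph{mean curvature} of a hypersurface we mean the average of its principal curvatures, with the sign that makes it positive for small spheres and their outer normal. If $\nu$ is a $g_0$-unit normal, the mean curvatures $\ka$ for $g$ and $\ka_0$ for $g_0$ are related by
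\begin{equation}\label{eq:conf}
\ka=q\,\ka_0-\la\,\ptl_\nu z.
\end{equation}
The metric $g$ is rotationally symmetric about $o$, and \eqref{eq:conf} gives $\ka=\la$ on the equator. We may therefore take
\[
B=\{z\ge0\}.
\]

A \emph{spherically convex body} will be a set $K\subset B$ with non-empty interior that is an intersection of closed hemispheres of $\esf^n$. Central projection from the origin of $\rr^{n+1}$ maps $\intt K$ onto an open convex subset of $\rr^n$. Consequently $\intt K$ is an increasing union of spherically convex bodies with smooth boundary.

We shall also use the following fact. Suppose that $\ptl K$ is smooth at $p$, with inner normal $N$. Then $K$ lies in the hemisphere $\{\langle\cdot,N\rangle\ge0\}$, and so the unit vector $\xi$ at $p$ pointing towards an interior point of $K$ satisfies
\begin{equation}\label{eq:transversal}
\langle\xi,N\rangle>0.
\end{equation}

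\begin{lemma}\label{lem:position}
Let $C\subset\mm^n_c$ be a $\la$-convex body. After an isometry of $\mm_c^n$, the set $C$ is a spherically convex body and $o\in C$. If $C$ is not congruent to $B$, we may assume in addition that $C\subset\intt B$.
\end{lemma}

\begin{proof}
We may suppose that $C$ is not congruent to $B$. Let $R$ be the radius of $B$. Then $C$ lies in two distinct balls of radius $R$, with centers $c_1$, $c_2$. For $y\in C$, the ball of radius $R$ about $y$ is strictly convex and contains $c_1$ and $c_2$. Hence it contains their midpoint $c_0$ in its interior. Thus $d(c_0,y)<R$ for all $y\in C$, where $d$ is the distance of $g$.

Let $o'$ be the point of $C$ nearest to $c_0$. If $o'\ne c_0$, the angle at $o'$ between $c_0$ and any other point $y\in C$ is at least $\pi/2$, by convexity. The law of cosines then gives
\[
d(o',y)\le d(c_0,y)<R
\]
(when $c>0$, recall that $R<\pi/(2\sqrt c\,)$). Moving $o'$ to $o$ we obtain $o\in C\subset\intt B$.

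Finally, let $B'$ be any ball congruent to $B$. Conformal changes of metric between space forms preserve spheres, so $B'$ is a geodesic ball of $\esf^n$. By \eqref{eq:conf}, its boundary has
\[
\ka_0=q^{-1}\la\,(1+\ptl_\nu z)\ge0.
\]
Therefore its round radius is at most $\pi/2$, and $B'$ is an intersection of hemispheres. The same is then true of $C$.
\end{proof}

\section{Finite perimeter sets and the orthogonal caps}

For a body $K$ and a measurable set $E\subset K$, we denote by $P_K(E)$ the perimeter of $E$ in $\intt K$; see \cite{maggi}. The facts we need from regularity theory are collected in the next statement.

\begin{theorem}[{\cite[Part III]{maggi}, \cite{morgan03}, \cite{gruter}, \cite{dpm}}]\label{thm:reg}
Let $K\subset\mm^n_c$ be a compact domain with smooth boundary, and let $E\subset K$ have finite perimeter. Assume that there are $\Lambda,r_0>0$ such that
\[
P_K(E)\le P_K(E')+\Lambda\,|E\triangle E'|
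\]
whenever $E'\subset K$ and $E\triangle E'$ lies in a ball of radius $r_0$. Let $\Sigma\subset K$ be the support of the perimeter measure of $E$ in $\intt K$. Then $|\Sigma|=0$ and the following hold.
\begin{enumerate}
\item[(i)] At each $p\in\Sigma$, rescalings of $E$ subconverge in $L^1_{loc}$ to a set $F$ that locally minimizes the relative perimeter in the tangent cone of $K$. Both $F$ and its complement in this cone have positive volume in every ball centered at $0$.
\item[(ii)] The set $S$ of points of $\Sigma\cap\intt K$ at which such a limit $F$ is a half-space is a $C^{1,\alpha}$ hypersurface, and $\area(S)=P_K(E)$.
\end{enumerate}
\end{theorem}

We shall also use the fact that a local perimeter minimizer in $\rr^n$ that contains a half-space is either a half-space or all of $\rr^n$; see \cite[Ch.~17]{giusti}.

We now describe the competitors in the ball. Fix $e\in\ptl B$ and let $W:=\{\omega\in B:\langle\omega,e\rangle=0\}$. The points of $B$ can be written as
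\[
\cos t\;e+\sin t\;\omega,\qquad t\in[0,\pi],\quad\omega\in W.
\]
At such a point $q=1+a\sin t$, where $a=a(\omega):=\la z(\omega)\ge0$. For $s\in(0,\pi)$, the \emph{orthogonal cap} $\Sigma_s:=\{t=s\}$ meets $\ptl B$ orthogonally, and by \eqref{eq:conf} it has constant mean curvature $\cot s$. Its area, and the volume of $\{t<s\}$, are
\begin{equation}\label{eq:AV}
\begin{split}
A(s)&=\int_W\Big(\frac{\sin s}{1+a\sin s}\Big)^{n-1}d\omega,\\
V(s)&=\int_W\int_0^s\frac{\sin^{n-1}t}{(1+a\sin t)^n}\,dt\,d\omega.
\end{split}
\end{equation}
We define the \emph{cap profile} $J:[0,1]\to\rr$ by
\[
J\big(V(s)/|B|\big):=A(s)/|B|,\qquad s\in[0,\pi].
\]
Clearly $h_B\le J$.

\begin{lemma}\label{lem:J}
The function $J$ is continuous, vanishes at $0$ and $1$, and is of class $C^1$ in $(0,1)$, with
\[
J'\big(V(s)/|B|\big)=(n-1)\cot s.
\]
In particular $J$ is concave.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:AV} gives $V'(s)>0$ and $A'(s)=(n-1)\cot s\;V'(s)$ for $s\in(0,\pi)$. The remaining assertions are immediate.
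\end{proof}

\chapter{A weighted Heintze--Karcher inequality}
\label{ch:weight}

\section{The weight}

For $\ka\in\rr$ and $\tau>-\sqrt{1+\ka^2}$ we set
\begin{equation}\label{eq:chi}
\chi_\ka(\tau):=\frac{n-1}{\pi}\int_0^\infty\frac{ds}{\big(\sqrt{1+\ka^2+s^2}+\tau\big)^{n}}.
\end{equation}
On $B$ we define $\psi_\ka:=q^n\chi_\ka(\la z)$, so that
\[
\psi_\ka\,dV=\chi_\ka(\la z)\,dV_0.
\]
Both functions are positive, even in $\ka$, and strictly decreasing in $|\ka|$.

The weight is designed so that the following integral can be computed exactly, for all values of the parameters.

\begin{lemma}\label{lem:needle}
Let $\ka,a\in\rr$ and $t_0\in(0,\pi)$. Put $b:=\ka\sin t_0-\cos t_0$, and assume that
\[
q_0:=1+a\sin t_0+b\cos t_0>0.
\]
Then $a\sin t+b\cos t>-\sqrt{1+\ka^2}$ for all $t\in(0,\pi)$, and
\begin{equation}\label{eq:needle}
\int_0^\pi\chi_\ka(a\sin t+b\cos t)\,\Big(\frac{\sin t}{\sin t_0}\Big)^{n-1}dt\le q_0^{\,1-n}.
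\end{equation}
Equality holds when $b=0$.
\end{lemma}

\begin{proof}
Let $X:=\ka\cos t_0+\sin t_0$. Then
\[
X^2+b^2=1+\ka^2,\qquad q_0=(a+X)\sin t_0.
\]
In particular $a+|X|\ge a+X>0$.

For $s\ge0$ write $Y:=\sqrt{1+\ka^2+s^2}$ and $\rho:=\sqrt{Y^2-b^2}=\sqrt{X^2+s^2}$. We change variables by $\sinh\sigma=\cot t$, so that $\cosh\sigma=1/\sin t$ and $|d\sigma|=dt/\sin t$. Then
\[
\frac{Y+a\sin t+b\cos t}{\sin t}=a+Y\cosh\sigma+b\sinh\sigma\ge a+\rho>0.
\]
Taking $s=0$ proves the first assertion.

For $s>0$ we have $Y\cosh\sigma+b\sinh\sigma=\rho\cosh(\sigma+\sigma_0)$ for some $\sigma_0\in\rr$. Hence
\[
\int_0^\pi\frac{\sin^{n-1}t\;dt}{(Y+a\sin t+b\cos t)^n}
=\int_{\rr}\frac{d\sigma}{(a+\rho\cosh\sigma)^n}
=\int_\rr\frac{du}{D\,(a+D)^n},
\]
where $u=\rho\sinh\sigma$ and $D=\sqrt{X^2+s^2+u^2}$.

Now we integrate in $s$. In polar coordinates $(r,\varphi)$ on the half-plane $\{(s,u):s>0\}$ we have $r\,dr=D\,dD$. Therefore
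\begin{align*}
\int_0^\pi\chi_\ka(a\sin t+b\cos t)\sin^{n-1}t\;dt
&=(n-1)\int_{|X|}^\infty\frac{dD}{(a+D)^n}\\
&=(a+|X|)^{1-n}.
\end{align*}
This is at most $(a+X)^{1-n}=(\sin t_0/q_0)^{n-1}$, which proves \eqref{eq:needle}. If $b=0$, then $X=1/\sin t_0>0$ and equality holds.
\end{proof}

\section{The area estimate}

\begin{proposition}\label{prop:area}
Let $K$ be a spherically convex body, and let $S$ be a smooth hypersurface without boundary immersed in $B$, not necessarily compact. Assume that its mean curvature has absolute value at most $\ka$, and that almost every point of $K$ has a nearest point in $S$ for the metric $g_0$. Then
\begin{equation}\label{eq:area}
\area(S)\ge\int_K\psi_\ka\,dV.
\end{equation}
\end{proposition}

\begin{proof}
Given $p\in S$, choose a $g_0$-unit normal $\nu$; the integrals below do not depend on this choice. Let $k_1,\dots,k_{n-1}$ be the principal curvatures for $g_0$, and define $t_0\in(0,\pi)$ by $\ka_0(p)=\cot t_0$. We parametrize the normal great circle by
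\[
\gamma_p(t):=\cos(t-t_0)\,p+\sin(t-t_0)\,\nu,\qquad|t-t_0|<\pi.
\]
Let $T_p$ be the set of those $t$ for which $\gamma_p(t)\in\intt K$ and $p$ is a point of $S$ nearest to $\gamma_p(t)$. By hypothesis, the points $\gamma_p(t)$ with $p\in S$ and $t\in T_p$ cover almost all of $K$.

The Jacobian of the normal exponential map of $g_0$ is the absolute value of the product of the numbers
\[
\cos(t-t_0)+k_i\sin(t-t_0),\qquad i=1,\dots,n-1.
\]
For $t\in T_p$ these numbers are non-negative, by the second derivative test at the nearest point. Their arithmetic mean is $\sin t/\sin t_0$. Hence $T_p\subset[0,\pi]$, and on $T_p$ the Jacobian is at most $(\sin t/\sin t_0)^{n-1}$.

Let $\ka(p)$ be the mean curvature for $g$. On $B$ we have $\chi_\ka(\la z)\le\chi_{\ka(p)}(\la z)$, so the area formula yields
\begin{equation}\label{eq:hk}
\int_K\psi_\ka\,dV\le\int_S\int_{T_p}\chi_{\ka(p)}\big(\la z(\gamma_p(t))\big)\Big(\frac{\sin t}{\sin t_0}\Big)^{n-1}dt\,dA_0(p).
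\end{equation}

Since $z$ is linear, $\la z(\gamma_p(t))=a\sin t+b\cos t$ for some real numbers $a$, $b$. Then $q(p)=1+a\sin t_0+b\cos t_0$, and \eqref{eq:conf} becomes
\[
\ka(p)=q(p)\cot t_0-(a\cos t_0-b\sin t_0)=\frac{\cos t_0+b}{\sin t_0}.
\]
Thus $b=\ka(p)\sin t_0-\cos t_0$, and Lemma~\ref{lem:needle} applies with $q_0=q(p)$. It shows that the integrand in \eqref{eq:hk} is defined and positive for all $t\in(0,\pi)$, and that its integral over this interval is at most $q(p)^{1-n}$. As $q^{1-n}dA_0=dA$, we obtain \eqref{eq:area}.
\end{proof}

For a spherically convex body $K$ we write
\[
w_K(\ka):=\frac1{|K|}\int_K\psi_\ka\,dV.
\]
The next lemma says that the orthogonal caps give equality in \eqref{eq:area}.

\begin{lemma}\label{lem:model}
For every $s\in(0,\pi)$ we have $J\big(V(s)/|B|\big)=w_B(\cot s)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:needle} with $t_0=s$, $\ka=\cot s$ and $a=a(\omega)$. Then $b=0$, and so
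\[
\int_0^\pi\chi_{\cot s}(a\sin t)\sin^{n-1}t\;dt=\Big(\frac{\sin s}{1+a\sin s}\Big)^{n-1}.
\]
Integrating over $\omega\in W$ and using \eqref{eq:AV} we get $\int_B\psi_{\cot s}\,dV=A(s)$.
\end{proof}

\section{Mean values of the weight}

We define
\[
\theta(K):=\inf_{\ka\ge0}\frac{w_K(\ka)}{w_B(\ka)}.
\]

\begin{lemma}\label{lem:mean}
Let $K$ be a spherically convex body and $\ka\ge0$.
\begin{enumerate}
\item[(i)] If $\mu\ge1$, then $w_B(\mu\ka)\ge\mu^{1-n}w_B(\ka)$.
\item[(ii)] We have $\theta(K)>0$. If $K'\subset K$ is another spherically convex body, then
\[
\theta(K')\ge\theta(K)-(1+\la)^n\,\frac{|K\setminus K'|}{|K|}.
\]
\item[(iii)] If $o\in K$, then $\theta(K)\ge1$. If moreover $K\subset\intt B$, then $\theta(K)>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\ge0$ and $\mu\ge1$ we have
\[
\sqrt{1+\mu^2\ka^2+\mu^2s^2}+\tau\le\mu\big(\sqrt{1+\ka^2+s^2}+\tau\big).
\]
Replacing $s$ by $\mu s$ in \eqref{eq:chi} gives $\chi_{\mu\ka}(\tau)\ge\mu^{1-n}\chi_\ka(\tau)$, and (i) follows.

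Now let $\varepsilon:=(1+\ka^2)^{-1/2}\in(0,1]$. Replacing $s$ by $s/\varepsilon$ in \eqref{eq:chi}, we see that $\psi_\ka$ is a positive constant times $f_\varepsilon(\la z)$, where
\[
f_\varepsilon(\tau):=\int_0^\infty\Big(\frac{1+\tau}{\sqrt{1+s^2}+\varepsilon\tau}\Big)^nds.
\]
This function is continuous in $(\varepsilon,\tau)\in[0,1]\times[0,\la]$. It is strictly increasing in $\tau$, because $\sqrt{1+s^2}>\varepsilon$ for $s>0$. Moreover $f_\varepsilon(\la)\le(1+\la)^nf_\varepsilon(0)$. Hence
\[
\max_B\psi_\ka\le(1+\la)^n\min_B\psi_\ka.
\]
This gives $\theta(K)\ge(1+\la)^{-n}$. Together with the inequality
\[
w_K(\ka)\le w_{K'}(\ka)+\frac{|K\setminus K'|}{|K|}\max_B\psi_\ka,
\]
it also gives the second part of (ii).

To prove (iii), let $\alpha(z)$ be the fraction of the parallel at height $z\in(0,1)$ that lies in $K$. Since $K$ is star-shaped about $o$, the function $\alpha$ is non-decreasing. Let $m$ be the distribution of $z$ under the normalized volume of $B$, and write $f(z)=f_\varepsilon(\la z)$. Then
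\begin{multline*}
\int f\alpha\,dm-\int f\,dm\int\alpha\,dm\\
=\frac12\iint\big(f(z)-f(z')\big)\big(\alpha(z)-\alpha(z')\big)\,dm(z)\,dm(z')\ge0.
\end{multline*}
So the mean of $f_\varepsilon(\la z)$ over $K$ is at least its mean over $B$, and $\theta(K)\ge1$.

If $K\subset\intt B$, then $\alpha$ vanishes near $z=0$ but not identically. The inequality above is then strict for every $\varepsilon\in[0,1]$. The quotient of the two means is continuous in $\varepsilon$ on this compact interval, so $\theta(K)>1$.
\end{proof}

\chapter{The isoperimetric comparison}
\label{ch:main}

\section{Preliminary results}

We first check that Proposition~\ref{prop:area} can be applied to minimizers, even though they may be singular.

\begin{lemma}\label{lem:nearest}
Let $K$ be a spherically convex body with smooth boundary, and let $E$, $\Sigma$, $S$ be as in Theorem~\ref{thm:reg}, with $0<|E|<|K|$. If $x\in\intt K\setminus\Sigma$, then every point of $\Sigma$ nearest to $x$ for the metric $g_0$ belongs to $S$.
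\end{lemma}

\begin{proof}
The set $\Sigma$ is compact and non-empty. Let $p$ be a nearest point, and let $\xi$ be the unit vector at $p$ pointing towards $x$. Let $U$ be the open round ball centered at $x$ with $p$ on its boundary. Then $U\cap\intt K$ is star-shaped about $x$ and does not meet $\Sigma$. Replacing $E$ by $K\setminus E$ if necessary, we may assume that $E$ contains $U\cap\intt K$ up to a null set.

Let $F$ be a limit of rescalings of $E$ at $p$, as in Theorem~\ref{thm:reg}(i). It contains the part of the tangent cone of $K$ where $\langle y,\xi\rangle>0$.

If $p\in\intt K$, then $F$ is a minimizer in $\rr^n$ that contains a half-space and is not all of $\rr^n$. Hence $F$ is a half-space, and $p\in S$.

Suppose now that $p\in\ptl K$. The tangent cone is $\{\langle y,N\rangle\ge0\}$, where $N$ is the inner normal. Write $\xi=\xi'+\beta N$ with $\xi'\perp N$. By \eqref{eq:transversal} we have $\beta>0$. The union $\widehat F$ of $F$ and its reflection across $N^\perp$ is a local perimeter minimizer in $\rr^n$, and
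\[
\widehat F\supset G:=\{y:\langle y,\xi'\rangle+\beta\,|\langle y,N\rangle|>0\}.
\]
The set $G$ contains a half-space, and its convex hull is $\rr^n$. So $\widehat F$ is not a half-space, and therefore $\widehat F=\rr^n$. This contradicts Theorem~\ref{thm:reg}(i).
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $K$ be a spherically convex body with smooth boundary, and let $\mu:=\min\{\theta(K),\theta(K)^{1/n}\}$. Then every measurable set $E\subset K$ satisfies
\begin{equation}\label{eq:smooth}
P_K(E)\ge\mu\,|K|\,J\big(|E|/|K|\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step one.} We claim that
\begin{equation}\label{eq:mu}
w_K(\mu\ka)\ge\mu\,w_B(\ka)\qquad\text{for all }\ka\ge0.
\end{equation}
By definition, $w_K(\mu\ka)\ge\theta(K)\,w_B(\mu\ka)$. If $\theta(K)\le1$, then $\mu=\theta(K)$, and \eqref{eq:mu} holds because $w_B$ is decreasing on $[0,\infty)$. If $\theta(K)>1$, then $\theta(K)=\mu^n$, and \eqref{eq:mu} follows from Lemma~\ref{lem:mean}(i).

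\emph{Step two.} Consider the functional
\[
\mathcal F(E):=P_K(E)-\mu\,|K|\,J\big(|E|/|K|\big),\qquad E\subset K.
\]
Since $J$ is continuous, compactness and lower semicontinuity of the perimeter provide a minimizer $E$. Assume, for a contradiction, that $\mathcal F(E)<0$. Then $t:=|E|/|K|$ lies in $(0,1)$, because $J(0)=J(1)=0$. Write $t=V(s)/|B|$ with $s\in(0,\pi)$.

The function $J$ is Lipschitz near $t$, so Theorem~\ref{thm:reg} applies to $E$. The first variation of $\mathcal F$, together with Lemma~\ref{lem:J}, shows that the regular part $S$ has constant mean curvature
\[
\frac{\mu\,J'(t)}{n-1}=\mu\cot s
\]
in the weak sense. In particular $S$ is smooth.

\emph{Step three.} By Lemma~\ref{lem:nearest}, almost every point of $K$ has a nearest point in $S$. Using in turn Proposition~\ref{prop:area}, inequality \eqref{eq:mu} and Lemma~\ref{lem:model}, we get
\[
P_K(E)=\area(S)\ge|K|\,w_K(\mu|\cot s|)\ge\mu\,|K|\,w_B(|\cot s|)=\mu\,|K|\,J(t).
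\]
Thus $\mathcal F(E)\ge0$, a contradiction. Hence $\mathcal F$ is non-negative, which is \eqref{eq:smooth}.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{thm:spherical}
Let $K$ be a spherically convex body, with no assumption on its boundary, and suppose that $o\in K$. Then
\[
h_K(t)\ge\theta(K)^{1/n}J(t)\ge J(t)\qquad\text{for all }t\in(0,1).
\]
In particular, $h_B=J$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mean}(iii) we have $\theta(K)\ge1$. Take spherically convex bodies $K_j$ with smooth boundary that increase to $\intt K$. Let $\mu_j$ be the constants given by Proposition~\ref{prop:smooth}. Lemma~\ref{lem:mean}(ii) yields $\liminf_j\mu_j\ge\theta(K)^{1/n}$.

For any $E\subset K$ with $|E|=t|K|$ we have
\[
P_K(E)\ge P_{K_j}(E\cap K_j)\ge\mu_j\,|K_j|\,J\big(|E\cap K_j|/|K_j|\big).
\]
Letting $j\to\infty$ and using the continuity of $J$ proves the inequality. For $K=B$ it gives $h_B\ge J$. The reverse inequality holds by the definition of $J$.
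\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $C\subset\mm^n_c$ be a $\la$-convex body, and let $B\subset\mm^n_c$ be a geodesic ball whose boundary has principal curvatures $\la$. Then
\[
\frac{I_C(t|C|)}{|C|}\ge\frac{I_B(t|B|)}{|B|}\qquad\text{for all }t\in(0,1).
\]
If $C$ is not congruent to $B$, there is a constant $\mu>1$ such that $h_C\ge\mu\,h_B$ on $(0,1)$. In particular, equality for one value of $t$ implies that $C$ is congruent to $B$.
\end{theorem}

\begin{proof}
There is nothing to prove if $C$ is congruent to $B$. Otherwise, by Lemma~\ref{lem:position} we may assume that $C$ is a spherically convex body with $o\in C\subset\intt B$. Then $\theta(C)>1$ by Lemma~\ref{lem:mean}(iii). Theorem~\ref{thm:spherical} gives
\[
h_C\ge\theta(C)^{1/n}J=\theta(C)^{1/n}h_B.
\]
Since $h_B=J$ is positive on $(0,1)$, the last assertion follows.
\end{proof}

\chapter{Sharp inequalities and rigidity}
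\label{ch:appl}

\section{Relative isoperimetric inequalities}

We denote by $\omega_k$ the volume of the unit ball of $\rr^k$.

\begin{corollary}\label{cor:cheeger}
Let $C\subset\rr^n$ be a $\la$-convex body. Let $E\subset C$ and put $v:=\min\{|E|,|C\setminus E|\}$. Then
\begin{equation}\label{eq:cheeger}
P_C(E)\ge\frac{\la\,\omega_{n-1}}{\omega_n}\,|C|^{1/n}\,(2v)^{(n-1)/n}\ge\frac{2\la\,\omega_{n-1}}{\omega_n}\,v.
\end{equation}
Both constants are attained by a half-ball in a ball of radius $1/\la$. Both can be improved for every $\la$-convex body that is not such a ball.
\end{corollary}

\begin{proof}
The cap of half volume is an equatorial disc, so $h_B(1/2)=\la\,\omega_{n-1}/\omega_n$. Since $h_B^{n/(n-1)}$ is concave \cite{kuwert}, we have
\[
h_B(t)\ge(2t)^{(n-1)/n}\,h_B(1/2)\qquad\text{for }t\le1/2.
\]
Apply Theorem~\ref{thm:main} with $t=v/|C|$ to get the first inequality and the last assertion. The second inequality holds because $2v\le|C|$.
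\end{proof}

\begin{remark}
The Cheeger constant of $C$ is the infimum of $P_C(E)/v$. Corollary~\ref{cor:cheeger} shows that the ball of radius $1/\la$ is its unique minimizer among $\la$-convex bodies. By the coarea formula, the ball is then also extremal for the $L^1$ Poincar\'e inequality
\[
\int_C|\nabla f|\ge\frac{2\la\,\omega_{n-1}}{\omega_n}\,\min_{m\in\rr}\int_C|f-m|.
\]
\end{remark}

\section{The area of free boundary hypersurfaces}

The next result needs neither stability nor embeddedness.

\begin{theorem}\label{thm:area}
Let $C\subset\mm^n_c$ be a $\la$-convex body with smooth boundary. Let $\Sigma$ be a non-empty compact hypersurface immersed in $C$, with $\ptl\Sigma\subset\ptl C$, that meets $\ptl C$ orthogonally along $\ptl\Sigma$. Assume that its mean curvature has absolute value at most $\ka$. Let $\Sigma^*\subset B$ be an orthogonal cap of mean curvature $\ka$. Then
\[
\frac{\area(\Sigma)}{|C|}\ge\frac{\area(\Sigma^*)}{|B|}.
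\]
Equality holds if and only if $C$ is congruent to $B$ and $\Sigma$ is an orthogonal cap of mean curvature $\pm\ka$.
\end{theorem}

\begin{proof}
Place $C$ as in Lemma~\ref{lem:position}. Let $x\in\intt C\setminus\Sigma$, and let $p\in\Sigma$ be nearest to $x$ for $g_0$. If $p\in\ptl\Sigma$, the inner normal $N$ of $\ptl C$ is the inner conormal of $\Sigma$. By \eqref{eq:transversal}, moving from $p$ along $\Sigma$ in the direction $N$ would decrease the distance to $x$. Hence $p\notin\ptl\Sigma$, and Proposition~\ref{prop:area} applies to $\Sigma\setminus\ptl\Sigma$. With Lemmas~\ref{lem:mean}(iii) and \ref{lem:model} we obtain
\[
\frac{\area(\Sigma)}{|C|}\ge w_C(\ka)\ge w_B(\ka)=\frac{\area(\Sigma^*)}{|B|}.
\]

Suppose that equality holds. Then $\theta(C)=1$, so $C=B$ by Lemmas~\ref{lem:position} and \ref{lem:mean}(iii). Equality in the proof of Proposition~\ref{prop:area} forces three conditions at almost every $p$:
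\begin{itemize}
\item the principal curvatures at $p$ coincide;
\item $|\ka(p)|=\ka$;
\item $T_p$ has full measure in $(0,\pi)$.
\end{itemize}
By the first two, each component of $\Sigma$ lies on a round sphere with centers $\gamma_p(0)$ and $\gamma_p(\pi)$. By the third, both of these antipodal points lie in $B$, and hence on $\ptl B$. So each component covers an orthogonal cap of mean curvature $\pm\ka$. Comparing areas, there is only one component and it covers the cap once. The converse is clear.
\end{proof}

In particular, a free boundary minimal hypersurface in a smooth $\la$-convex body $C\subset\rr^n$ has area at least $\la\,\omega_{n-1}|C|/\omega_n$. When $C$ is a ball, this is the codimension one case of Brendle's theorem \cite{brendle12}.

\section{Examples}

\begin{example}[Equality among spherically convex bodies]
Let $K$ be the half of $B$ cut off by a hyperplane of $\rr^{n+1}$ through the origin, $o$ and $e$. Then $K$ is spherically convex and contains $o$. The hyperplane bisects each cap $\Sigma_s$ and the region it bounds, so $h_K\le J$. By Theorem~\ref{thm:spherical}, $h_K=J$. Thus the rigidity in Theorem~\ref{thm:main} does not extend to all the bodies covered by Theorem~\ref{thm:spherical}.
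\end{example}

\begin{example}[Inclusion in the ball is not enough]
Let $B$ be the unit ball of $\rr^n$. Let $C\subset B$ be a thin circular cylinder, symmetric about the center, of length close to $2$. Cutting it through the middle shows that $h_C(1/2)$ is at most the reciprocal of its length, which is close to $1/2$. On the other hand,
\[
h_B(1/2)=\omega_{n-1}/\omega_n\ge2/\pi.
\]
So Theorem~\ref{thm:spherical} fails if spherical convexity is replaced by Euclidean convexity.
\end{example}

\begin{example}[A mean curvature bound is not enough]
Let $n\ge3$, and let $C\subset\rr^n$ be the set of points at distance at most $1$ from a segment of length $L$. The mean curvature of $\ptl C$ is at least $(n-2)/(n-1)$, while $h_C(1/2)\le1/L$. Hence the lower bound on all principal curvatures in Theorem~\ref{thm:main} cannot be replaced by a lower bound on their average.
\end{example}

\backmatter

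\end{document}
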